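\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mf}{\mathfrak}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wh}{\widehat}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Sharp vanishing moment criteria]{Sharp vanishing moment criteria for wavelets over general dilation groups, and the existence of compactly supported atoms}
\author{Claude}
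\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a matrix group for which the quasi-regular representation of $\R^d\rtimes H$ is irreducible and square-integrable. F\"uhr and Raisi Tousi gave sufficient conditions, on $H$ and on the vanishing moments of a wavelet, for the wavelet to be an atom in the sense of coorbit theory. We replace them by conditions that are necessary and sufficient. For every such $H$, a sufficiently smooth, compactly supported function is an atom iff it is an analyzing vector, iff its Fourier transform is integrable near the origin against an explicit weight.

We then characterize the groups that have compactly supported atoms by an eigenvalue condition on the Lie algebra. Groups without such atoms exist in every dimension $d\ge3$, whereas compactly supported admissible vectors always exist. Finally, we compute the optimal number of vanishing moments for all abelian and all generalized shearlet dilation groups. For the unweighted coorbit spaces of the original shearlet group it is $2$, where the earlier criterion required $19$.
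\end{abstract}

\maketitle

\noindent{\small{\bf Keywords:} continuous wavelet transform; coorbit spaces; vanishing moments; compactly supported atoms; shearlets}

\noindent{\small{\bf AMS Subject Classification:} 42C15; 42C40; 22E45; 46E35}

\section{Introduction: Compactly supported atoms in wavelet coorbit theory}

The coorbit theory of Feichtinger and Gr\"ochenig \cite{FG0,FG1,Gr} produces Banach frames for whole scales of function spaces from a single wavelet, provided that its reproducing kernel is suitably integrable. For wavelets over general dilation groups, sufficient conditions in terms of vanishing moments were developed in \cite{FuC,FuA} and simplified in \cite{FRT}. They apply under a growth hypothesis on the group, and they call for many vanishing moments. In this paper we determine exactly for which groups criteria of this kind exist, and exactly which moments have to vanish.

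\subsection{Notation and preliminaries}
We write $X\preceq Y$ if $X\le CY$ with a constant independent of the running variables, and $X\asymp Y$ if $X\preceq Y\preceq X$. The closed ball of radius $t$ about $0\in\R^d$ is $B_t$. We put $\jb{x}=1+|x|$ and
\[
\wh f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx,\qquad |F|_{n,N}=\sup_{\xi\in\R^d,\,|\alpha|\le n}\jb{\xi}^N|\partial^\alpha F(\xi)|\quad(F\in C^n).
\]

Let $H<{\rm GL}(d,\R)$ be a closed group with Lie algebra $\mf h$, and let $G=\R^d\rtimes H$. A left Haar measure on $G$ is $|\det h|^{-1}dx\,dh$, and the modular function is
\[
\Delta_G(x,h)=\Delta_G(h)=|\det h\cdot\det{\rm Ad}(h)|^{-1}.
\]
The quasi-regular representation and the wavelet transform are
\[
\pi(x,h)f(y)=|\det h|^{-1/2}f(h^{-1}(y-x)),\qquad \cW_\psi f(x,h)=\langle f,\pi(x,h)\psi\rangle .
\]
A function $\psi\in{\rm L}^2(\R^d)$ is {\bf admissible} if $\cW_\psi\psi\in{\rm L}^2(G)$.

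Throughout, $H$ is {\bf irreducibly admissible}, i.e., $\pi$ is irreducible and square-integrable. Equivalently \cite{Fu96,Fu10}, there is an open orbit $\cO=H^T\xi_0$ of full measure, and the stabilizer $H_{\xi_0}$ is compact. The map $H\to\cO$, $h\mapsto h^T\xi_0$, is then open and proper. Being the only open orbit, $\cO$ is invariant under nonzero scalars. With suitably normalized Haar measure,
\begin{equation}\label{eq:haar}
\int_{\cO}F(\xi)\,d\xi=\int_HF(h^T\xi_0)\,\Delta_G(h)^{-1}dh\qquad(F\ge0).
\end{equation}

\subsection{Analyzing vectors, atoms and vanishing moments}
A {\bf weight} is a continuous, positive, submultiplicative function. By a {\bf control weight} we mean any weight $v\ge1$ on $G$ such that, for some $s\ge0$,
\begin{equation}\label{eq:cw}
v(z)=\Delta_G(z)^{-1}v(z^{-1}),\qquad v(x,\id)\preceq\jb{x}^s .
\end{equation}
These are the properties of the control weights in \cite[Theorem 1.5]{FRT} that we need. We always write $w(h)=v(0,h)$. The smallest control weight is
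\[
v_1=\max(1,\Delta_G^{-1}),
\]
and it serves for all the coorbit spaces ${\rm Co}({\rm L}^p(G))$, $1\le p\le\infty$. Fix a compact neighborhood $U$ of the identity in $G$. The sets of {\bf analyzing vectors} and of {\bf atoms} are
\begin{align*}
\cA_v&=\{\psi\in{\rm L}^2(\R^d):\cW_\psi\psi\in{\rm L}^1_v(G)\},\\
\cB_v&=\{\psi\in{\rm L}^2(\R^d):\sup\nolimits_{u\in U}|\cW_\psi\psi(\cdot\,u)|\in{\rm L}^1_v(G)\}\subset\cA_v .
\end{align*}
Nonzero analyzing vectors define the coorbit space norms. Nonzero atoms generate Banach frames and atomic decompositions.

A function {\bf vanishes to order $r$} on a set if its derivatives of order $<r$ are zero there. We say that $\psi$ has {\bf vanishing moments of order $r$} if $\wh\psi$ vanishes to order $r$ on $\cO^c$. The known criteria use the function
\[
A(\xi)=\min\Big(\frac{{\rm dist}(\xi,\cO^c)}{1+\sqrt{|\xi|^2-{\rm dist}(\xi,\cO^c)^2}},\frac1{1+|\xi|}\Big).
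\]
The orbit is {\bf $(s,1,w)$-temperately embedded} if, for some $\ell$, both functions
\[
|\det h|^{-1\pm1/2}(1+\|h\|)^{s+d+1}w(h)A\big((h^{\pm1})^T\xi_0\big)^\ell
\]
are integrable over $H$. It is {\bf strongly $(s,w)$-temperately embedded} if, for some $\ell$, the local maximum function of $h\mapsto\int A(\xi)^\ell A(h^T\xi)^\ell d\xi$ is integrable against $w(h)|\det h|^{-1/2}(1+\|h\|)^{2(s+d+1)}$. We use these notions only through the following known result.

\begin{theorem}\label{thm:cited}
\begin{enumerate}
\item[(a)] {\rm(\cite[Proposition 2.7, Lemma 2.8, Theorem 2.12]{FRT})} Both kinds of temperate embeddedness hold if, for some $e\ge0$,
\begin{equation}\label{eq:FRT}
\big(w(h)+w(h^{-1})+\|h\|+\|h^{-1}\|\big)\,A(h^T\xi_0)^e\preceq1 .
\end{equation}
\item[(b)] {\rm(\cite{FuC,FuA}, see \cite[Theorem 1.5]{FRT})} If $\cO$ is temperately embedded (resp.\ strongly temperately embedded), there is $r$ such that every $\psi$ with $|\wh\psi|_{r,r}<\infty$ and vanishing moments of order $r$ lies in $\cA_v$ (resp.\ $\cB_v$). There are nonzero $\psi\in C_c^\infty(\R^d)$ with these properties.
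\end{enumerate}
\end{theorem}

In \cite{FRT}, the estimate \eqref{eq:FRT} is verified for abelian and generalized shearlet dilation groups whenever $w$ is {\bf polynomially bounded}, i.e., $w(h)\preceq(\|h\|+\|h^{-1}\|)^C$ for some $C$. Currey, F\"uhr and Oussa \cite{CFO} asked whether every irreducibly admissible group has compactly supported admissible vectors, or even atoms. For $d=3$ they obtained the former for all groups, and the latter for all but one family. Compactly supported atoms for the original shearlet group go back to \cite{DST}. Sufficient conditions for compactly supported frames of the related decomposition spaces are given in \cite{Vo}.

\subsection{Aims of this paper}
Our first aim is an exact criterion. Define
\begin{equation}\label{eq:omega}
\rho(h)=\Big(\frac{\det(\id+hh^T)}{|\det h|}\Big)^{1/2},\qquad
\omega(\xi)=\max_{h^T\xi_0=\xi}w(h^{-1})\rho(h)\quad(\xi\in\cO),
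\end{equation}
and consider the polynomial ideal
\[
\cI_v=\Big\{p\in\C[\xi_1,\dots,\xi_d]:\int_{B_1}|p|\,\omega\,d\xi<\infty\Big\}.
\]

\begin{theorem}\label{thm:A}
For every irreducibly admissible $H$ and every control weight $v$ there is $M$ such that the following are equivalent for $\psi\in C_c^M(\R^d)$:
\begin{enumerate}
\item[(a)] $\psi\in\cA_v$.
\item[(b)] $\psi\in\cB_v$.
\item[(c)] $\int_{B_1}|\wh\psi|\,\omega\,d\xi<\infty$.
\item[(d)] $\int\psi(x)q(x)\,dx=0$ for every polynomial $q$ that satisfies $p(\partial)q=0$ for all $p\in\cI_v$.
\end{enumerate}
The implication {\rm(a)}$\Rightarrow${\rm(d)} holds for all compactly supported $\psi\in{\rm L}^2(\R^d)$.
\end{theorem}

The second aim is to decide when these conditions can be met.

\begin{definition}
$H$ is called {\bf tame} if every $X\in\mf h$ with $(X^T)^d\xi_0=0$ has all its eigenvalues in $i\R$.
\end{definition}

By conjugation, this does not depend on the choice of $\xi_0\in\cO$.

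\begin{theorem}\label{thm:B}
For every irreducibly admissible $H$ and every control weight $v$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\cA_v$ contains a nonzero compactly supported function.
\item[(b)] $\cB_v$ contains a nonzero element of $C_c^\infty(\R^d)$.
\item[(c)] $\cO$ is $(s,1,w)$-temperately embedded.
\item[(d)] $\cO$ is strongly $(s,w)$-temperately embedded.
\item[(e)] The estimate \eqref{eq:FRT} holds for some $e$.
\item[(f)] $H$ is tame and $w$ is polynomially bounded.
\end{enumerate}
\end{theorem}

Thus the sufficient condition of \cite{FRT} is also necessary, and the part of it that concerns the group can be read off the Lie algebra. Groups that are not tame exist for all $d\ge3$ (Remark \ref{rem:wild}), so the question of \cite{CFO} has a negative answer for atoms. For admissible vectors the answer is positive (Corollary \ref{cor:adm}).

The third aim is to drop the support condition. We say that $v$ is {\bf of power type} if $w(h)\preceq v(x,h)$ and $w\asymp w_0$, where $w_0$ arises from $1$, $\|h^{\pm1}\|$, $|\det h|^{\pm1}$ and $\Delta_G(h)^{\pm1}$ by finitely many sums, products and positive powers. Examples are $v_1$ and $(1+|x|+|h^{-1}x|+\|h\|+\|h^{-1}\|)^sv_1$.

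\begin{theorem}\label{thm:C}
Let $v$ be of power type. If $H$ is tame, there is $M$ such that for all $\psi\in{\rm L}^2(\R^d)$ with $|\wh\psi|_{M,M}<\infty$,
\[
\psi\in\cA_v\iff\psi\in\cB_v\iff\int_{\R^d}|\wh\psi|\,\omega\,d\xi<\infty .
\]
If $H$ is not tame, some Schwartz function $\psi\notin\cA_v$ satisfies the last condition.
\end{theorem}

Finally, Sections \ref{sec:ab} and \ref{sec:sh} give the optimal number of vanishing moments, with explicit smoothness assumptions, for all abelian and all generalized shearlet dilation groups. For atoms of the spaces ${\rm Co}({\rm L}^p(G))$ the comparison is as follows.\footnote{The control weight is written as $\max(1,\Delta_G)$ in \cite{FRT}. The estimates there are symmetric in $h$ and $h^{-1}$, and give the same numbers for $v_1$.}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
Dilation group & Order required in \cite{FRT} & Optimal order\\ \hline
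diagonal & more than $6d$ & $1$\\
original shearlet, $d=2$ & $19$ & $2$\\
standard shearlet & $10d+4+\lfloor (d+1)/4\rfloor$ & $d+\lfloor (d+1)/4\rfloor$\\
Toeplitz shearlet & $2d^2+6d+4+\lfloor d/2\rfloor$ & $\lfloor 3d/2\rfloor$
\end{tabular}
\end{center}

Several of our tools are classical in other settings. The passage through a bandlimited window is standard in coorbit theory, and the factor $\det(\id+hh^T)^{1/2}$ is known from dilation estimates in amalgam spaces \cite{CN}. The division argument in Subsection \ref{sub:div} belongs to the Ehrenpreis--Malgrange--Palamodov theory \cite{Ho}. The use of resolution of singularities for questions of integrability follows \cite{At}.

\section{Checking integrability of wavelet coefficients}

\subsection{The auxiliary function $\omega$}
In terms of the singular values $\sigma_j$ of $h$, we have $\rho(h)=\prod_j(\sigma_j+\sigma_j^{-1})^{1/2}$. Hence
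\begin{equation}\label{eq:rho}
\max(\|h\|,\|h^{-1}\|)^{1/2}\le\rho(h)\le(\|h\|+\|h^{-1}\|)^{d/2}.
\end{equation}
By the Cauchy--Binet formula, $\det(\id+hh^T)$ is the sum of the squares of all minors of $h$, including the empty minor $1$. Its square root is thus the Hilbert--Schmidt norm of $h$ acting on the exterior algebra of $\R^d$. Therefore $\rho$ is a weight, and so is
\[
m(h):=w(h^{-1})\rho(h)=\Delta_G(h)w(h)\rho(h)\ge1 .
\]
The formula $\omega(h^T\xi_0)=\max_{c\in H_{\xi_0}}m(ch)$ shows that $\omega$ is continuous.

\begin{lemma}\label{lem:omega}
Let $Q\subset\cO$ be compact and of positive measure.
\begin{enumerate}
\item[(a)] $\omega(h^T\xi)\le m(h)\omega(\xi)$ on $H\times\cO$, and $\omega(h^T\xi)\asymp m(h)$ on $H\times Q$.
\item[(b)] $\omega(t\xi)\le\omega(t\xi_0)\omega(\xi)$ for $t>0$, and $\omega(t\xi_0)\preceq\max(t^\gamma,t^{-\gamma'})$ for some $\gamma,\gamma'\ge0$.
\item[(c)] For Borel functions $F\ge0$,
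\[
\int_H\int_QF(h^T\xi)\,d\xi\;w(h)\rho(h)\,dh\asymp\int_{\cO}F\omega\,d\xi .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\omega(h^T\xi)=\max\{m(ch):c^T\xi_0=\xi\}$. If $\xi\in Q$, then $c$ stays in a compact set. This gives (a).

If $h_t^T\xi_0=t\xi_0$, then $\omega(t\xi)=\max\{m(h_tc):c^T\xi_0=\xi\}\le m(h_t)\omega(\xi)$, and $m(h_t)\le\omega(t\xi_0)$. In particular $t\mapsto\omega(t\xi_0)$ is a weight on the multiplicative group $\R^+$, and (b) follows.

For (c), fix $\xi=c^T\xi_0\in Q$ and recall that $w\rho=m\Delta_G^{-1}$. The substitution $h\mapsto c^{-1}h$, part (a) and \eqref{eq:haar} show that the integral over $H$ is comparable to $\int F\omega$, uniformly in $\xi$.
\end{proof}

From now on $\gamma$ is as in (b), and $n$ is the least integer greater than $d+2s$. Put
\[
E_h=(\id+hh^T)^{-1/2},\qquad\text{so that}\quad\|E_h\|\le1,\quad\|h^TE_h\|=\|E_hh\|\le1 .
\]
Every $x$ equals $y+hy'$ with $y=E_h^2x$ and $y'=h^TE_h^2x$, and then $|y|,|y'|\le|E_hx|$. Since $(x,h)=(y,\id)(0,h)(y',\id)$, we obtain from \eqref{eq:cw} that
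\begin{equation}\label{eq:v}
w(h)\jb{E_hx}^{-2s}\preceq v(x,h)\preceq w(h)\jb{E_hx}^{2s}.
\end{equation}

Let $\C\{\xi\}$ be the ring of convergent power series at the origin.

\begin{lemma}\label{lem:krull}
Let $J\subset\C\{\xi\}$ be an ideal that is invariant under $F\mapsto F(t\,\cdot)$ for all $t>0$. Then $J$ contains all homogeneous terms of each of its elements.
\end{lemma}

\begin{proof}
Let $\mf m$ be the maximal ideal. The image of $J$ in the finite-dimensional space $\C\{\xi\}/\mf m^j$ is dilation invariant, hence graded. So the homogeneous terms of $F\in J$ lie in $\bigcap_j(J+\mf m^j)$. This equals $J$ by Krull's intersection theorem, since $\C\{\xi\}$ is a Noetherian local ring.
\end{proof}

\begin{lemma}\label{lem:ideal}
If $F\in\C\{\xi\}$ and $F\omega$ is integrable near $0$, then all homogeneous terms of $F$ lie in $\cI_v$. The ideal $\cI_v$ is homogeneous and invariant under $p\mapsto p\circ h^T$, $h\in H$. If $p\in\cI_v$ and $N>\deg p+d+\gamma$, then $\int_{\R^d}|p|\jb{\xi}^{-N}\omega\,d\xi<\infty$.
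\end{lemma}

\begin{proof}
By Lemma \ref{lem:omega}(a),(b), the germs $F$ in question form an ideal that is invariant under $H^T$ and under dilations. If a homogeneous polynomial $p$ lies in this ideal, Lemma \ref{lem:omega}(b) gives $\int_{B_t}|p|\omega\preceq t^{\deg p+d+\gamma}$ for $t\ge1$. All claims now follow from Lemma \ref{lem:krull}.
\end{proof}

\subsection{Sufficient conditions}

\begin{proposition}\label{prop:suff}
Each of the following conditions on $\psi\in{\rm L}^2(\R^d)$ implies $\psi\in\cB_v$.
\begin{enumerate}
\item[(a)] $\wh\psi$ is a finite sum $\sum_jp_jF_j$, with $p_j\in\cI_v$ of degree $\le k$ and $|F_j|_{n,N}<\infty$ for some $N>k+d+\gamma$.
\item[(b)] $\int|\wh\psi|\,\omega^{1+\varepsilon}d\xi<\infty$ for some $\varepsilon>0$, and $|\wh\psi|_{M,M}<\infty$ for a suitable $M=M(\varepsilon,H,s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $g$ with $\wh g\in C_c^\infty(\cO)$, normalized so that $\cW_g$ is an isometry. Choose $\delta\in(0,1)$ with $Q={\rm supp}\,\wh g+B_\delta\subset\cO$. Let $V\subset H$ be the projection of $U$. For $h\in H$ and $\xi\in{\rm supp}\,\wh g$, put
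\[
\zeta(\eta)=h^T(\xi+E_h\eta),\qquad f(c,\eta)=\wh\psi(c^T\zeta(\eta))\qquad(c\in H,\ \eta\in B_\delta).
\]
The affine map $\zeta$ has Lipschitz constant at most $1$ and takes values in $h^TQ$.

{\bf Step 1.} We find $\Xi\ge0$ with $\int\Xi\,\omega<\infty$ such that, uniformly in $h$ and $\xi$,
\begin{equation}\label{eq:Xi}
|\partial^\alpha_\eta f(c,0)|\preceq\int_{B_\delta}\Xi(\zeta(\eta))\,d\eta\qquad(c\in V,\ |\alpha|\le n).
\end{equation}

In case (a), let $(q_i)$ be a basis of the space of elements of $\cI_v$ of degree $\le k$, and put $\Xi=\jb{\cdot}^{-N}\sum_i|q_i|$. By Lemma \ref{lem:ideal}, $\int\Xi\,\omega<\infty$, and $|p_j\circ c^T|\preceq\sum_i|q_i|$ for $c\in V$. All norms on the polynomials of degree $\le k$ are equivalent. So the derivatives of $\eta\mapsto p_j(c^T\zeta(\eta))$ at $0$ are dominated by its ${\rm L}^1(B_\delta)$-norm. The derivatives of $\eta\mapsto F_j(c^T\zeta(\eta))$ at $0$ of order $\le n$ are $\preceq\jb{\zeta(0)}^{-N}\asymp\jb{\zeta(\eta)}^{-N}$. The Leibniz rule gives \eqref{eq:Xi}.

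In case (b), let $V'$ be a compact neighborhood of $V$, and $D=d+\dim H$. For $K>n$ and $0<\tau\le1$ we have
\[
|\partial^\alpha_\eta f(c,0)|\preceq\tau^{-n-D}\|f\|_{{\rm L}^1(V'\times B_\delta)}+\tau^{K-n}\|f\|_{C^K(V'\times B_\delta)} .
\]
To see this, replace $f$ by its Taylor polynomial of degree $K-1$ on a coordinate ball of radius $\asymp\tau$ about $(c,0)$, and use equivalence of norms again. Choose $K$ with $(K-n)\varepsilon\ge n+D$, and let $M=K+d+1$. Then $\|f\|_{C^K}\preceq\jb{\zeta(0)}^{-d-1}$. Now take $\tau=m(h)^{-\varepsilon/(n+D)}$. Since $\omega(\zeta(\eta))\asymp m(h)$, we get \eqref{eq:Xi} with
\[
\Xi(\zeta)=\omega(\zeta)^\varepsilon\int_{V'}|\wh\psi(c^T\zeta)|\,dc+\omega(\zeta)^{-1}\jb{\zeta}^{-d-1}.
\]
Here $\int\Xi\,\omega<\infty$, because $\omega(\zeta)\asymp\omega(c^T\zeta)$ for $c\in V'$.

{\bf Step 2.} Let $\Psi(z)=\sup_{u\in U}|\cW_\psi g(zu)|$. For $u=(y,c)$,
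\begin{equation}\label{eq:W}
\cW_\psi g((x,h)u)=|\det hc|^{1/2}\int\wh g(\xi)\,\overline{\wh\psi(c^Th^T\xi)}\,e^{2\pi iy\cdot h^T\xi}\,e^{2\pi ix\cdot\xi}\,d\xi .
\end{equation}
Integrate by parts up to $n$ times in the directions of the columns of $E_h$. In these directions, $\wh g(\xi)$ and $e^{2\pi iy\cdot h^T\xi}$ have uniformly bounded derivatives. So \eqref{eq:Xi} and Fubini's theorem give
\[
\Psi(x,h)\preceq|\det h|^{1/2}\jb{E_hx}^{-n}\int_Q\Xi(h^T\xi)\,d\xi .
\]
We have $\int\jb{E_hx}^{2s-n}dx\asymp(\det E_h)^{-1}=|\det h|^{1/2}\rho(h)$. By \eqref{eq:v} and Lemma \ref{lem:omega}(c), it follows that $\|\Psi\|_{{\rm L}^1_v}\preceq\int\Xi\,\omega<\infty$.

{\bf Step 3.} Put $\Psi^\sim(z)=\Psi(z^{-1})$. By \eqref{eq:cw}, $\Psi^\sim\in{\rm L}^1_v$. Since $\cW_g$ is an isometry, for $u\in U$ we have
\[
|\cW_\psi\psi(zu)|\le\int_G|\langle\psi,\pi(z')g\rangle|\,|\langle\pi(z')g,\pi(zu)\psi\rangle|\,dz'\le(\Psi^\sim*\Psi)(z).
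\]
As ${\rm L}^1_v$ is a convolution algebra, $\psi\in\cB_v$.
\end{proof}

\subsection{Necessary conditions}
Let $\mathcal D$ be the space of all $g$ with $\wh g\in C_c^\infty(\cO)$. By Proposition \ref{prop:suff}(b), $\mathcal D\subset\cA_v$. We use the standard fact \cite{FG0,FG1} that $\cW_\psi g\in{\rm L}^1_v$ whenever $\psi,g\in\cA_v$. Indeed, by the orthogonality relations $\cW_gg*\cW_\psi\psi$ is a multiple of $\cW_\psi g$. For $\psi,g\neq0$, the factor becomes nonzero after replacing $g$ by a suitable $\pi(z)g$.

\begin{proposition}\label{prop:nec}
Let $\psi\in\cA_v$.
\begin{enumerate}
\item[(a)] Assume that $w(h)\preceq v(x,h)$ and that $\wh\psi$ is continuous. Then the function $\omega(\xi)\max_{1\le t\le2}|\wh\psi(t\xi)|$ is integrable over every ball.
\item[(b)] If $\psi$ has compact support, then all homogeneous terms of the Taylor series of $\wh\psi$ at $0$ lie in $\cI_v$.
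\end{enumerate}
\end{proposition}

\begin{proof}
Fix a closed ball $Q\subset\cO$. Let $F\ge0$ and $r>0$. Suppose that $\int_HT(h)|\det h|^{-1}dh<\infty$ and
\begin{equation}\label{eq:T}
w(h)|\det h|^{1/2}F(h^T\xi)\preceq T(h)\qquad\text{whenever }\xi\in Q,\ |h^T\xi|\le r .
\end{equation}
We claim that $\int_{B_r}F\omega<\infty$. Since $|E_h^{-1}\xi|^2=|\xi|^2+|h^T\xi|^2$, the set of $\xi$ occurring in \eqref{eq:T} has measure $\preceq\det E_h=|\det h|^{-1/2}\rho(h)^{-1}$. Hence
\[
w(h)\rho(h)\int_Q(\mathbf 1_{B_r}F)(h^T\xi)\,d\xi\preceq T(h)|\det h|^{-1},
\]
and Lemma \ref{lem:omega}(c) proves the claim.

(a) Choose $g\in\mathcal D$ with $\wh g=1$ on $[1,2]\cdot Q$. By \eqref{eq:W}, the Fourier transform of $\cW_\psi g(\cdot,h)$ is $|\det h|^{1/2}\,\wh g\cdot\overline{\wh\psi\circ h^T}$, and it is bounded by $\|\cW_\psi g(\cdot,h)\|_1$. Thus \eqref{eq:T} holds for every $r$, with $F(\xi)=\max_{1\le t\le2}|\wh\psi(t\xi)|$ and $T(h)=\int|\cW_\psi g(x,h)|v(x,h)\,dx$.

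(b) Put $v_-(x,h)=w(h)\jb{E_hx}^{-2s}$, and consider the vector space
\[
\mathcal X=\{\varphi\in{\rm L}^2(\R^d):v_-\cdot\cW_\varphi g\in{\rm L}^1(G)\text{ for all }g\in\mathcal D\}.
\]
By \eqref{eq:v}, $\psi\in\mathcal X$. For $t>0$ and Schwartz functions $f$,
\[
\cW_{\varphi(t\cdot)}\big(g(t\,\cdot)\big)(x,h)=t^{-d}\cW_\varphi g(tx,h),\qquad
\cW_{f*\varphi}g(x,h)=\int\overline{f(y)}\,\cW_\varphi g(x+hy,h)\,dy .
\]
Moreover $v_-(tx,h)\asymp v_-(x,h)$ for fixed $t$, and $v_-(x,h)\le\jb{y}^{2s}v_-(x+hy,h)$. So $\mathcal X$ is invariant under scalar dilations and under convolution with Schwartz functions. The germs in $\C\{\xi\}$ that agree near $0\in\R^d$ with some $\wh\varphi$, $\varphi\in\mathcal X$, therefore form a dilation invariant ideal. It contains $\wh\psi$.

Let $p$ be a homogeneous term of $\wh\psi$. By Lemma \ref{lem:krull}, there are $\varphi\in\mathcal X$ and $r>0$ with $\wh\varphi=p$ on $B_{2r}$. Shrinking $r$, we can choose $g\in\mathcal D$ with $\wh g=1$ on $Q+B_r$. Choose a smooth $\phi$ supported in $B_r$ such that $\int q\phi=q(0)$ for all polynomials $q$ of degree $\le\deg p$.

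Let $\Theta$ be the Fourier transform of $\cW_\varphi g(\cdot,h)$, and let $\xi\in Q$ with $|h^T\xi|\le r$. For $\eta\in B_r$ we have $\Theta(\xi+E_h\eta)=|\det h|^{1/2}\,\overline{p(h^T\xi+h^TE_h\eta)}$, which is a polynomial in $\eta$. By Plancherel's theorem,
\[
|\det h|^{1/2}\,\overline{p(h^T\xi)}=\int\Theta(\xi+E_h\eta)\phi(\eta)\,d\eta=\int\cW_\varphi g(x,h)\,e^{-2\pi ix\cdot\xi}\,\wh\phi(E_hx)\,dx .
\]
Since $\wh\phi$ decays rapidly, \eqref{eq:T} holds with $F=|p|$ and $T(h)=\int|\cW_\varphi g(x,h)|v_-(x,h)\,dx$. Hence $p\in\cI_v$.
\end{proof}

\subsection{Compactly supported wavelets}\label{sub:div}
We need the following division theorem \cite[Proposition 7.6.5]{Ho}, in which $B(z,r)$ denotes an open ball in $\C^d$. Given polynomials $p_1,\dots,p_l$, there are $\delta\in(0,1)$ and $C,M_0>0$ with this property. For every $z\in\C^d$ and every $F=\sum p_ju_j$ with $u_j$ holomorphic on $B(z,1)$, there are holomorphic $\tilde u_j$ on $B(z,\delta)$ with $F=\sum p_j\tilde u_j$ there, and
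\begin{equation}\label{eq:div}
\sup_{B(z,\delta)}|\tilde u_j|\le C\jb{z}^{M_0}\sup_{B(z,1)}|F| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Since $\cI_v$ is a homogeneous ideal, the polynomials $q$ in (d) form a graded space. Its part of degree $k$ is the annihilator of the degree $k$ part of $\cI_v$ under the perfect pairing $(p,q)\mapsto p(\partial)q=q(\partial)p$. For $q$ homogeneous of degree $k$ we have $\int\psi q=(-2\pi i)^{-k}(q(\partial)\wh\psi)(0)$. So (d) is equivalent to
\begin{enumerate}
\item[(d$'$)] all homogeneous terms of $\wh\psi$ lie in $\cI_v$.
\end{enumerate}
Now (b)$\Rightarrow$(a) is clear, (a)$\Rightarrow$(d$'$) is Proposition \ref{prop:nec}(b), and (c)$\Rightarrow$(d$'$) is Lemma \ref{lem:ideal}.

Assume (d$'$). If $\cI_v=0$, then $\psi=0$. Otherwise let $p_1,\dots,p_l$ generate $\cI_v$, let $k$ bound their degrees, and take $M>M_0+k+d+\gamma$. The Taylor polynomials of the entire function $\wh\psi$ lie in $\cI_v$ and converge to $\wh\psi$ locally uniformly. Apply \eqref{eq:div} to them and use Montel's theorem. For each $z\in\R^d$ this gives $\wh\psi=\sum_jp_ju_{j,z}$ on $B(z,\delta)$, with holomorphic $u_{j,z}$ satisfying
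\[
|u_{j,z}|\le C\jb{z}^{M_0}\sup_{B(z,1)}|\wh\psi|\preceq\jb{z}^{M_0-M}.
\]
The last step uses $\psi\in C_c^M$. Take a smooth partition of unity $\sum_z\chi(\cdot-z)=1$ on $\R^d$, with $z$ in a lattice and ${\rm supp}\,\chi\subset B_{\delta/2}$. Put $F_j=\sum_z\chi(\cdot-z)u_{j,z}$. Then $\wh\psi=\sum p_jF_j$, and $|F_j|_{n,M-M_0}<\infty$ by Cauchy's estimates. This gives (c), and Proposition \ref{prop:suff}(a) gives (b).
\end{proof}

\begin{remark}
Theorem \ref{thm:A} identifies the optimal order of vanishing moments for every group. Order $r$ suffices for all $\psi\in C_c^M$ iff $\cI_v$ contains every polynomial that vanishes to order $r$ on $\cO^c$. Indeed, if $\wh\psi$ vanishes to order $r$ on the cone $\cO^c$, so do its homogeneous terms. For the converse, take $\wh\psi=p\wh f$ with $f\in C_c^\infty$ and $\wh f$ nowhere zero on $B_1$.
\end{remark}

\section{Characterizing temperate embeddedness}

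\subsection{A polynomial associated to the dual orbit}
The following polynomial is a relative invariant in the sense of the theory of prehomogeneous vector spaces \cite{SK}.

\begin{lemma}\label{lem:R}
There is a real homogeneous polynomial $R$ of degree $2d$ such that:
\begin{enumerate}
\item[(a)] $R=0$ on $\cO^c$, and $R(h^T\xi_0)=\Delta_G(h)^{-2}$ for $h\in H$.
\item[(b)] For some $c_0>0$, if $\xi\in\cO$, $|\xi|=1$ and $|\eta|\le c_0R(\xi)$, then $|\eta|\le1$, $\xi+\eta\in\cO$ and $\omega(\xi+\eta)\asymp\omega(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a basis $(X_i)$ of $\mf h$. Let $P=({\rm trace}(X_iX_j))_{i,j}$, let $\Gamma(\xi)$ be the matrix with columns $X_i^T\xi$, and put
\[
\mathbf P(\xi)=\begin{pmatrix}P&\Gamma(\xi)^T\\ \Gamma(\xi)&0\end{pmatrix}.
\]
Its determinant is homogeneous of degree $2d$. If $\xi\notin\cO$, then $\Gamma(\xi)$ is not onto, so $\mathbf P(\xi)$ is singular. If $\xi\in\cO$, then $\Gamma(\xi)$ is onto, and its kernel is the Lie algebra of a compact group. The trace form is negative definite on this kernel, so $\mathbf P(\xi)$ is invertible.

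Put $R=\det\mathbf P/\det\mathbf P(\xi_0)$. We have $\Gamma(h^T\xi)=h^T\Gamma(\xi){\rm Ad}(h)$, and the trace form is ${\rm Ad}$-invariant. Thus $\mathbf P(h^T\xi)=J^T\mathbf P(\xi)J$ with $J={\rm diag}({\rm Ad}(h),h)$, which proves (a).

For (b), let $c_0$ be small enough that $|\eta|\le1$ and $R(\xi+t\eta)\ge R(\xi)/2$ for $0\le t\le1$. Cramer's rule for $\mathbf P(\xi+t\eta)$ gives a continuous curve $X(t)\in\mf h$ with
\[
X(t)^T(\xi+t\eta)=\eta,\qquad\|X(t)\|\preceq|\eta|/R(\xi)\preceq1 .
\]
The solution of $u'=uX$, $u(0)=\id$, stays in a fixed compact subset of $H$. The curves $u(t)^T\xi$ and $\xi+t\eta$ solve the same linear initial value problem. Hence $u(1)^T\xi=\xi+\eta$, and Lemma \ref{lem:omega}(a) applies.
\end{proof}

\begin{corollary}\label{cor:adm}
Every irreducibly admissible group has nonzero admissible vectors in $C_c^\infty(\R^d)$.
\end{corollary}

\begin{proof}
By \cite{Fu96}, $\psi$ is admissible iff $\int_H|\wh\psi(h^T\xi_0)|^2dh<\infty$. By \eqref{eq:haar} this integral equals $\int|\wh\psi|^2R^{-1/2}d\xi$. It is finite for $\psi=R(\partial)f$ with $f\in C_c^\infty(\R^d)$.
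\end{proof}

Put $\Lambda(\xi)=\jb{\xi}+1/R(\xi)$. We call a function $f$ on $\cO$ {\bf moderate} if $|f|\preceq\Lambda^C$ for some $C$. Every locally bounded semialgebraic function on $\cO$ is moderate. Indeed, the sets $\{\Lambda\le t\}$ are compact, so $\sup_{\Lambda\le t}|f|$ is a finite semialgebraic function of $t$, and such functions grow at most polynomially \cite[Section 2.6]{BCR}. The same argument applies with $1/A$ in place of $\Lambda$. So each of $\Lambda$ and $1/A$ is dominated by a power of the other.

\begin{lemma}\label{lem:mod}
The following are equivalent:
\begin{enumerate}
\item[(i)] \eqref{eq:FRT} holds for some $e$.
\item[(ii)] $\omega$ is moderate.
\item[(iii)] $\cI_v\ne0$.
\item[(iv)] $\omega\preceq R^{-C}$ on the unit sphere, for some $C\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\omega(h^T\xi_0)\asymp w(h^{-1})\rho(h)$, with both factors $\ge1$, and $w(h)=R(h^T\xi_0)^{1/2}w(h^{-1})$. Together with \eqref{eq:rho}, this gives (i)$\Leftrightarrow$(ii). If (ii) holds, a power of $R$ lies in $\cI_v$.

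Let $0\ne p\in\cI_v$ have degree $k$. Some derivative of $p$ of order $k$ is a nonzero constant. By equivalence of norms, $\int_{\xi+B_\delta}|p|\succeq\delta^{d+k}$ for all $\xi$ and $\delta$. For $|\xi|=1$, Lemma \ref{lem:R}(b) now gives
\[
\omega(\xi)R(\xi)^{d+k}\preceq\int_{B_2}|p|\,\omega<\infty .
\]
Thus (iii)$\Rightarrow$(iv). Finally, (iv)$\Rightarrow$(ii) follows from Lemma \ref{lem:omega}(b), because $|\xi|^{\pm1}$ and $1/R(\xi/|\xi|)$ are moderate.
\end{proof}

\subsection{The structure of tame groups}
If $H$ is semialgebraic, then $\|h^{\pm1}\|$ is automatically bounded by a moderate function of $h^T\xi_0$. The next lemma shows that a tame group differs from a semialgebraic one only by powers and logarithms. For the facts on real algebraic groups used in its proof, see \cite{Bo,OV}.

\begin{lemma}\label{lem:struct}
Let $H$ be tame. There are semialgebraic maps $\sigma:\cO\to{\rm GL}(d,\R)$ and $f_1,\dots,f_d:\cO\to\R^+$, with $\sigma^{\pm1}$ and $f_j^{\pm1}$ locally bounded, commuting real matrices $Z_1,\dots,Z_d$ with real eigenvalues, and a compact set $\mathcal K\subset{\rm GL}(d,\R)$, such that
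\[
h^T\in\sigma(\xi)\exp\Big(\sum_j\log f_j(\xi)\,Z_j\Big)\,\mathcal K\qquad\text{whenever }h\in H,\ \xi=h^T\xi_0 .
\]
\end{lemma}

\begin{proof}
Let $K$ be the identity component of $H^T$. Its open orbits are the finitely many components of $\cO=\{R\neq0\}$. It suffices to treat $\xi\in K\xi_0$, since the other components are images of this one under elements of $H^T$.

Let $L$ be the identity component, in the ordinary topology, of the Zariski closure of $K$ in ${\rm GL}(d,\R)$. Then $L$ is closed and semialgebraic. By Chevalley's theorem the Lie algebras satisfy $[\mf l,\mf l]=[\mf k,\mf k]$, so $K$ is normal in $L$ with abelian quotient. The group $L$ permutes the open $K$-orbits. Being connected, it preserves $K\xi_0$. Let $S$ be the stabilizer of $\xi_0$ in $L$, with Lie algebra $\mf s$. Since $\mf k\xi_0=\R^d$, we have $\mf l=\mf k+\mf s$.

{\bf Step 1: The stabilizer.} The ideal $\mf k\cap\mf s$ of $\mf s$ contains $[\mf s,\mf s]$. The trace form is definite on it, because $K\cap S$ is compact. Its orthogonal complement in $\mf s$ is therefore a complementary ideal, and is central. Thus $\mf l=\mf k+\mf z$, where $\mf z$ is the center of $\mf s$.

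Since $\mf z$ is algebraic and abelian, the real Jordan decomposition gives $\mf z=\mf e\oplus\mf a\oplus\mf n$. Here $\mf e$ consists of semisimple matrices with imaginary eigenvalues, $\mf a$ of semisimple matrices with real eigenvalues, and $\mf n$ of nilpotent matrices. The closure $T$ of $\exp\mf e$ is a compact subgroup of $S$. Hence $KT$ is a closed normal subgroup of $L$, and $KT\cap S=(K\cap S)T$ is compact.

The exponential map induces a homomorphism $\mf a\oplus\mf n\to L/KT$. It is onto, because $\mf l=\mf k+\mf z$ and $L$ is connected. It is injective, because for $0\neq Z\in\mf a\oplus\mf n$ the element $\exp Z\in S$ generates an unbounded group. Inverting it, we obtain Lie group homomorphisms $\alpha:L\to\mf a$ and $\nu:L\to\mf n$ with $l\exp(-\alpha(l)-\nu(l))\in KT$ for all $l\in L$. This element maps $\xi_0$ to $l\xi_0$. Therefore
\begin{equation}\label{eq:hl}
h^T\xi_0=l\xi_0\quad\Longrightarrow\quad h^T\in l\exp(-\alpha(l)-\nu(l))\,\mathcal K,\qquad\mathcal K:=T\cdot(H_{\xi_0})^T .
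\end{equation}

{\bf Step 2: $d\alpha$ vanishes on the Lie algebra $\mf u$ of the unipotent radical of $L$.} The abelian algebra $\mf t=\mf e\oplus\mf a$ acts semisimply on $\mf u$. So $\mf u$ is the sum of $[\mf t,\mf u]$ and the centralizer of $\mf t$ in $\mf u$. As $d\alpha$ vanishes on commutators, we need only consider $Z\in\mf u$ commuting with $\mf t$. Write
\[
Z=X+Z_e+Z_a+Z_n\in\mf k+\mf e+\mf a+\mf n,
\]
so that $d\alpha(Z)=Z_a$. The matrix $Z$ acts as zero on the composition factors of the $L$-module $\R^d$, hence $Z-Z_n$ is nilpotent. It commutes with $Z_e+Z_a$, and $(Z_e+Z_a)\xi_0=0$. Thus
\[
X^d\xi_0=(Z-Z_n)^d\xi_0=0 .
\]
The real parts of the eigenvalues of $X$ are the eigenvalues of $-Z_a$. Since $X^T\in\mf h$, tameness forces $Z_a=0$.

{\bf Step 3: Factorization.} By the Levi and Iwasawa decompositions, each $l\in L$ factors as $l=l_cl_al_n$, with factors that are continuous semialgebraic functions of $l$. Here $l_c$ lies in a compact subgroup, $l_a$ in the identity component of a split torus, and $l_n$ in a unipotent subgroup whose Lie algebra is contained in $\mf u+[\mf l,\mf l]$.

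Both $\alpha$ and $\nu$ vanish at $l_c$, and $\alpha(l_n)=0$ by Step 2. The matrix $\nu(l_n)=d\nu(\log l_n)$ is nilpotent and depends polynomially on $l_n$. Finally, $(\alpha+\nu)(l_a)$ is linear in $\log l_a$. It therefore equals $-\sum_j\log f_j\,Z_j$ with fixed $Z_j\in\mf a\oplus\mf n$, where the $f_j>0$ are the diagonal entries of $l_a$ in a fixed eigenbasis of the torus.

For $\xi\in K\xi_0$, choose $l=l(\xi)$ semialgebraically among the minimizers of $\|l\|+\|l^{-1}\|$ on $\{l\in L:l\xi_0=\xi\}$. Then $l(\xi)^{\pm1}$ is locally bounded, because the orbit map is open. The lemma follows from \eqref{eq:hl}, with $\sigma=l\exp(-\nu(l_n))$.
\end{proof}

\subsection{Existence of compactly supported atoms}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:nec}(b), (a) implies $\cI_v\ne0$. If $0\neq p\in\cI_v$ and $0\ne f\in C_c^\infty(\R^d)$, then $\wh\psi=p\wh f$ defines an atom by Proposition \ref{prop:suff}(a). With Lemma \ref{lem:mod}, this shows that (a), (b) and (e) are equivalent. By Theorem \ref{thm:cited}, (e) implies (c) and (d), and each of these implies (a).

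Assume (f). By Lemma \ref{lem:struct}, $\|h^{\pm1}\|$ is dominated by a product of powers of $\|\sigma\|+\|\sigma^{-1}\|$ and the $f_j+f_j^{-1}$, evaluated at $h^T\xi_0$. These functions are moderate. Since $w$ is polynomially bounded, (e) follows.

Assume (e). Since $\Lambda(h^T\xi_0)=\jb{h^T\xi_0}+\Delta_G(h)^2$ is polynomially bounded, so is $w$. Let $X\in\mf h$ with $(X^T)^d\xi_0=0$. Then $\xi(t)=\exp(tX)^T\xi_0$ is a polynomial in $t$. The function $R(\xi(t))=\Delta_G(\exp tX)^{-2}$ is both a polynomial and an exponential, hence constant. So $\Lambda(\xi(t))$ grows at most polynomially as $t\to\pm\infty$. By (e), the same holds for $\|\exp tX\|$. Thus all eigenvalues of $X$ lie in $i\R$.
\end{proof}

\begin{remark}\label{rem:wild}
Tameness is usually easy to decide. For instance, let $\mf h$ be the Lie algebra of a real algebraic group, and let $(X^T)^d\xi_0=0$. The hyperbolic Jordan component of $X$ then lies in the Lie algebra of the compact group $H_{\xi_0}$, so it is zero. Thus all such groups are tame.

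On the other hand, consider the closed group
\[
H=\left\{b\begin{pmatrix}1&t&u\\0&e^u&0\\0&0&1\end{pmatrix}:b\in\R\setminus\{0\},\ t,u\in\R\right\}.
\]
For $\xi_0=(1,0,0)^T$ we have $h^T\xi_0=b(1,t,u)^T$. So $H$ acts freely on the open orbit $\{\xi_1\ne0\}$, and it is irreducibly admissible. In terms of the matrix units $e_{ij}$, the element $X=e_{22}+e_{13}\in\mf h$ satisfies $(X^T)^2\xi_0=0$ and has the eigenvalue $1$. Hence $H$ is not tame.

Since $|\cW_\psi\psi|$ is invariant under inversion, $\cA_{v_1}=\{\psi:\cW_\psi\psi\in{\rm L}^1(G)\}$. Thus for this group, {\em no nonzero compactly supported $\psi\in{\rm L}^2(\R^3)$ has an integrable kernel $\cW_\psi\psi$}. Direct products with diagonal groups give examples in all dimensions $d\ge3$. The same argument, with $X=e_{22}-\nu_1e_{13}$, applies to the whole family (2.l) that is excluded from the existence theorem of \cite{CFO}.
\end{remark}

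\section{Wavelets without compact support}

\subsection{Functions with an order}
Split the coordinates of $\R^d$ as $(z_1,\dots,z_l,z')$, where $z_i\in\R^{b_i}$ and $z'$ may be absent. Let $\Omega$ be a compact cube centered at $0$. Null sets are disregarded in the next definition.

\begin{definition}
A function $f\ge0$ has {\bf order} $\lambda\in\R^l$ on $\Omega$ if
\begin{enumerate}
\item[(i)] $f\preceq\prod_i|z_i|^{-\lambda_i-\varepsilon}$ on $\Omega$, for every $\varepsilon>0$;
\item[(ii)] for each $i$, $\liminf_{z_i\to0}|z_i|^{\lambda_i}f>0$ for almost all values of the other coordinates.
\end{enumerate}
It has order $\lambda$ on $\R^d$ if this holds for every $\Omega$. Given $\lambda$, we put
\begin{equation}\label{eq:ri}
r_i=\max(0,\lfloor\lambda_i\rfloor+1-b_i),\qquad k=r_1+\dots+r_l .
\end{equation}
\end{definition}

Orders add under products, scale under positive powers, and are unchanged under $\asymp$. The order of a sum is the componentwise maximum. Note that $r_i$ is the least nonnegative integer greater than $\lambda_i-b_i$.

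\begin{lemma}\label{lem:order}
Let $f$ have order $\lambda$ on $\Omega$, and let $F\in C^k(\Omega)$. Then $\int_\Omega|F|f<\infty$ iff $F$ vanishes to order $r_i$ on $\{z_i=0\}$ for every $i$. In that case $|F|\preceq\|F\|_{C^k}\prod_i|z_i|^{r_i}$.
\end{lemma}

\begin{proof}
If $F$ vanishes as stated, Taylor's formula in $z_1,\dots,z_l$ successively gives the estimate, and hence integrability.

Otherwise there are $i$ and a least $j<r_i$ such that some $z_i$-derivative of $F$ of order $j$ is not identically zero on $\{z_i=0\}$. For each value of the other coordinates in some nonempty open set, we then have $|F|\succeq|z_i|^j$ for all small $z_i$ in some open cone. Since $j-\lambda_i\le-b_i$, the integral over $z_i$ diverges for almost all of these values.
\end{proof}

\begin{proposition}\label{prop:explicit}
Assume that $w(h)\preceq v(x,h)$, and that $\omega$ has order $\lambda$ on $\R^d$ in some linear coordinates. Let $|\wh\psi|_{k+n,N}<\infty$ for some $N>k+d+\gamma$. Then $\psi\in\cA_v$ iff $\psi\in\cB_v$, iff $\wh\psi$ vanishes to order $r_i$ on $\{z_i=0\}$ for every $i$.
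\end{proposition}

\begin{proof}
If $\psi\in\cA_v$, the vanishing follows from Proposition \ref{prop:nec}(a) and Lemma \ref{lem:order}.

Conversely, let $F$ vanish to order $r=r_i\ge1$ on $\{z=0\}$, where $z=z_i$. Take $\chi\in C_c^\infty(\R^{b_i})$ equal to $1$ near $0$. Then $F=\sum_{|\alpha|=r}z^\alpha F_\alpha$, where
\[
F_\alpha=\chi(z)\frac r{\alpha!}\int_0^1(1-t)^{r-1}(\partial_z^\alpha F)(tz,\cdot)\,dt+(1-\chi(z))\frac{z^\alpha F}{\sum_{|\beta|=r}z^{2\beta}} .
\]
We have $|F_\alpha|_{j,N}\preceq|F|_{j+r,N}$, and $F_\alpha$ inherits the vanishing of $F$ on the other subspaces. Applying this for $i=1,\dots,l$, we write $\wh\psi=\sum p_jF_j$ with $|F_j|_{n,N}<\infty$. Here the $p_j$ are monomials of degree $r_i$ in each $z_i$. They lie in $\cI_v$ by Lemma \ref{lem:order}, and Proposition \ref{prop:suff}(a) applies.
\end{proof}

\subsection{General tame groups}
For a general tame group, $\omega$ has an order after a nonlinear change of variables. We use the following standard form of Hironaka's theorems. It is obtained by uniformizing the closure of the graph \cite[Theorem 0.1]{BM1} and then passing to normal crossings \cite[Theorem 1.10]{BM2}.

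Given finitely many semialgebraic functions on $B_1$, there are finitely many analytic maps $\phi$, from a neighborhood of $\Omega=[-1,1]^d$ into $B_1$, with these properties:
\begin{itemize}
\item The sets $\phi(\Omega)$ cover $B_1$ up to a null set, and the number of preimages in $\Omega$ is essentially bounded.
\item $\det\phi'$ is a monomial times a nowhere vanishing analytic function.
\item Each of the given functions, composed with $\phi$, agrees almost everywhere either with $0$, or with a monomial with integer exponents times a nowhere vanishing analytic function.
\end{itemize}

\begin{lemma}\label{lem:open}
Let $H$ be tame and $v$ of power type. There are $\varepsilon\in(0,1)$ and $k_0$ such that for all $F\in C^{k_0}(\R^d)$,
\[
\int_{B_1}|F|\,\omega<\infty\quad\Longrightarrow\quad\int_{B_1}|F|\,\omega^{1+\varepsilon}\preceq|F|_{k_0,0}.
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:R} and \ref{lem:struct}, $\omega$ is comparable to a function built by sums, products and positive powers from $1$, $R^{\pm1}$ and the moduli of the entries of the matrices
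\[
\tau\Big(\sigma(\xi)\exp\sum_j\log f_j(\xi)\,Z_j\Big).
\]
Here $\tau$ runs through the identity representation, its contragredient, $\det^{\pm1}$, and the representation on the exterior algebra. We use bases in which the semisimple parts of the $d\tau(Z_j)$ are diagonal. Each entry is then a product of real powers of the $f_j$ and a polynomial in the $\log f_j$ with semialgebraic coefficients.

Apply the statement above to $R$, the $f_j$ and these coefficients. Fix one map $\phi$, and regard each coordinate $y_i$ of $\Omega$ as a block $z_i$. After composition with $\phi$, the modulus of each entry is either zero or comparable to
\[
\prod_i|y_i|^{c_i}\;\big|P(y;\log|y_1|,\dots,\log|y_d|)\big|,\qquad c_i\in\R,
\]
where $P$ is a nonzero polynomial in the logarithms, with coefficients analytic near $\Omega$. By changing the $c_i$, we may assume that no $y_i$ divides all coefficients.

We claim that the factor $|P|$ then has order $0$. The upper bound is clear. For the lower bound, fix $i$ and set $y_i=0$ in the coefficients. This leaves a polynomial in $\log|y_i|$, whose leading coefficient is a nonzero polynomial in the other logarithms with analytic coefficients. Such an expression cannot vanish identically on an open orthant: analytic continuation around the coordinate hyperplanes shifts the logarithms independently by arbitrary multiples of $2\pi\sqrt{-1}$, which would force all coefficients to vanish. So it is nonzero almost everywhere. The omitted terms tend to $0$ as $y_i\to0$, and the claim follows.

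Hence $\omega\circ\phi$ has an order, and $(\omega\circ\phi)|\det\phi'|$ has some order $\lambda$. Take $k_0$ at least as large as the number $k$ in \eqref{eq:ri}, for each $\phi$. If $\int_{B_1}|F|\omega<\infty$, the change of variables formula and Lemma \ref{lem:order} give
\[
|F\circ\phi|\preceq|F|_{k_0,0}\prod_i|y_i|^{r_i},\qquad r_i-\lambda_i>-1 .
\]
These inequalities are strict. So $\int_\Omega|F\circ\phi|(\omega\circ\phi)^{1+\varepsilon}|\det\phi'|\preceq|F|_{k_0,0}$ for some $\varepsilon>0$ independent of $F$. Summing over $\phi$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $H$ be tame. By Proposition \ref{prop:nec}(a), each of the three conditions implies that $\wh\psi\omega$ is integrable over every ball. Assume the latter. Fix $\chi\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ on $B_1\setminus B_{1/2}$. By Lemma \ref{lem:omega}(b), Lemma \ref{lem:open} applies to $\wh\psi$ and to each $\chi\cdot\wh\psi(t\,\cdot)$, $t\ge1$. Thus
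\[
\int_{B_t\setminus B_{t/2}}|\wh\psi|\,\omega^{1+\varepsilon}\preceq t^{d+2\gamma}\,|\chi\cdot\wh\psi(t\,\cdot)|_{k_0,0}\preceq t^{d+2\gamma+k_0-M}.
\]
For large $M$, summation over $t=2^j$ gives $\int_{\R^d}|\wh\psi|\omega^{1+\varepsilon}<\infty$. By Proposition \ref{prop:suff}(b), all three conditions hold.

Now suppose that $H$ is not tame. By Theorem \ref{thm:B}, condition (iv) of Lemma \ref{lem:mod} fails. So there are unit vectors $\eta_j\in\cO$ with $R(\eta_j)\le4^{-j}$ and $\omega(\eta_j)\ge R(\eta_j)^{-j}$. Put $\delta_j=c_0R(\eta_j)$. Choose a smooth $\theta\ge0$ that is supported in $B_1$ and equals $1$ on $B_{1/2}$, and define
\[
\wh\psi(\xi)=\sum_{j\ge1}2^{-j}\delta_j^{-d}\,\omega(\eta_j)^{-1}\,\theta\Big(\frac{\xi-\eta_j}{\delta_j}\Big).
\]
The series converges uniformly with all derivatives, so $\wh\psi\in C_c^\infty(\R^d)$. By Lemma \ref{lem:R}(b), $\int|\wh\psi|\omega\preceq\sum2^{-j}<\infty$.

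The set $[\frac12,1]\cdot(\eta_j+B_{\delta_j/2})$ has measure $\succeq\delta_j^{d-1}$, and $\omega\asymp\omega(\eta_j)$ on it. Therefore
\[
\int_{B_2}\omega(\xi)\max_{1\le t\le2}|\wh\psi(t\xi)|\,d\xi\succeq2^{-j}\delta_j^{-1}\succeq2^j\qquad\text{for all }j .
\]
By Proposition \ref{prop:nec}(a), $\psi\notin\cA_v$.
\end{proof}

\section{Abelian dilation groups}\label{sec:ab}

Let $H$ be abelian. By \cite{Fu98} (see \cite[Section 3]{FRT}), $\R^d$ carries the structure of a commutative algebra with unit $\xi_0$, such that $H^T$ consists of the multiplications by invertible elements. The algebra is a direct sum of ideals $\mathbb K_i\oplus\mathcal N_i$, $i=1,\dots,l$, with $\mathbb K_i\in\{\R,\C\}$ and $\mathcal N_i$ nilpotent. Let $d_i$ be the real dimension of the $i$th ideal, and $b_i=\dim_\R\mathbb K_i$. We write $\xi=\sum_i(z_i+a_i)$ with $z_i\in\mathbb K_i$ and $a_i\in\mathcal N_i$. Then $\cO^c=\bigcup_i\{z_i=0\}$. For $\xi\in\cO$, let $h_\xi\in H$ be the element with $h_\xi^T\xi_0=\xi$.

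\begin{theorem}\label{thm:ab}
Let $v$ be of power type. Then $\xi\mapsto w(h_\xi^{-1})$ has an order $\beta$ on $\R^d$, and Proposition \ref{prop:explicit} applies with $\lambda_i=\beta_i+d_i/2$.

In particular, let $|\wh\psi|_{3d+1,3d+1}<\infty$. Then $\psi\in\cA_{v_1}$ iff $\psi\in\cB_{v_1}$, iff for each $i$ the function $\wh\psi$ vanishes on $\{z_i=0\}$ to order
\[
r_i=\lfloor3d_i/2\rfloor+1-b_i .
\]
The optimal order of vanishing moments for $v_1$ is thus $\max_ir_i$.
\end{theorem}

\begin{proof}
We have $|\det h_\xi|=\Delta_G(h_\xi)^{-1}=\prod_i|z_i|^{d_i}$ and $\|h_\xi\|\asymp\sum_i(|z_i|+|a_i|)$. Moreover,
\[
\|h_\xi^{-1}\|\asymp\sum_i\Big|\sum_{j\ge0}z_i^{-j-1}(-a_i)^j\Big| .
\]
The inner sums are finite. The $i$th one has order $j+1$ in $z_i$ and $0$ in the other blocks, where $j$ is the largest exponent for which $a_i^j$ is not identically zero. So all these functions have orders, and hence so does $w(h_\xi^{-1})$. On bounded sets $\rho(h_\xi)\asymp|\det h_\xi|^{-1/2}$, which gives $\lambda$.

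For $v=v_1$ we have $w(h_\xi^{-1})=\max(1,|\det h_\xi|^{-1})$, so $\beta_i=d_i$. Also $\omega(t\xi_0)\asymp t^{d/2}$ for $t\ge1$. Thus $\gamma=d/2$, $n=d+1$ and $k\le3d/2$, and the stated smoothness suffices.
\end{proof}

For the diagonal group $d_i=b_i=1$, so one vanishing moment is enough in every dimension. In contrast to the sufficient condition of \cite[Theorem 3.2]{FRT}, the optimal order for $v_1$ does not involve the nilpotency classes.

\section{Generalized shearlet dilation groups}\label{sec:sh}

We recall the description of these groups from \cite[Section 4]{FRT}. A generalized shearlet dilation group has the form
\[
H=\{\pm a^Y(\id+X(x)):a>0,\ x\in\R^{d-1}\},\qquad Y={\rm diag}(\mu_1,\dots,\mu_d),\quad\mu_1=1 .
\]
The matrices $X(x)$ are strictly upper triangular, commute, depend linearly on $x$, and have first row $(0,x)$. The open orbit is $\{\xi=(\xi_1,\xi'):\xi_1\ne0\}$. With $\xi_0=(1,0,\dots,0)^T$, the unique element with $h_\xi^T\xi_0=\xi$ is
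\[
h_\xi={\rm sgn}(\xi_1)\,|\xi_1|^Y\big(\id+X(\xi'/\xi_1)\big),
\]
and $\Delta_G(h_\xi)=|\xi_1|^{-d}$.

Let $q_{I,J}(x)$ be the minor of $\id+X(x)$ with rows $I$ and columns $J$, where $q_{\emptyset,\emptyset}=1$. Define
\[
\kappa=\max\Big\{\deg q_{I,J}-\sum_{i\in I}\mu_i\ :\ q_{I,J}\ne0\Big\}\ge0 .
\]
Orders now refer to the single block $z_1=\xi_1$.

\begin{theorem}\label{thm:sh}
Let $v$ be of power type. Then $\xi\mapsto w(h_\xi^{-1})$ has an order $\beta$ on $\R^d$. Put
\[
r=\big\lfloor\beta+\tfrac12{\rm trace}(Y)+\kappa\big\rfloor,
\]
and let $|\wh\psi|_{r+n,N}<\infty$ for some $N>r+d+\gamma$. Then $\psi\in\cA_v$ iff $\psi\in\cB_v$, iff $\psi$ has vanishing moments of order $r$.

For $v=v_1$ this holds with $\beta=d$, $n=d+1$ and $\gamma=\frac12\sum_i|\mu_i|$.
\end{theorem}

\begin{proof}
For a nonzero polynomial $q$, the function $\xi_1^{\deg q}q(\xi'/\xi_1)$ is a polynomial that does not vanish identically on $\{\xi_1=0\}$. Hence $|\xi_1|^c|q(\xi'/\xi_1)|$ has order $\deg q-c$. All nonzero entries of $h_\xi^{\pm1}$ have moduli of this form, and so do $\det h_\xi^{\pm1}$ and $\Delta_G(h_\xi)^{\pm1}$. So $\beta$ exists.

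The minors of $h_\xi$ have moduli $|\xi_1|^{\sum_{i\in I}\mu_i}|q_{I,J}(\xi'/\xi_1)|$. By the Cauchy--Binet formula, $\det(\id+h_\xi h_\xi^T)^{1/2}$ has order $\kappa$. Since $|\det h_\xi|=|\xi_1|^{{\rm trace}(Y)}$, the order of $\omega$ is $\beta+\frac12{\rm trace}(Y)+\kappa$. It is nonnegative because $\omega\ge1$. Now apply Proposition \ref{prop:explicit}.

For $v=v_1$ we have $w(h_\xi^{-1})=\max(1,|\xi_1|^{-d})$, and $\omega(t\xi_0)=\rho(t^Y)\asymp t^{\sum|\mu_i|/2}$ for $t\ge1$.
\end{proof}

\begin{corollary}
For the control weight $v_1$, the optimal order $r$ of vanishing moments is as follows.
\begin{enumerate}
\item[(a)] For the standard shearing group, where $X(x)$ vanishes outside its first row,
\[
r=d+\Big\lfloor\tfrac12\sum_i|\mu_i|\Big\rfloor .
\]
\item[(b)] For the Toeplitz shearing group, where $X(x)_{ij}=x_{j-i}$ for $j>i$, with $\mu_i=1-(i-1)\delta$ and $0\le\delta\le1$ {\rm(}cf.\ \cite{ADDDF}{\rm)},
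\[
r=\Big\lfloor\frac{3d}2+\frac{\delta(d-1)(d-4)}4\Big\rfloor .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(a) We have $\deg q_{I,J}\le1=\mu_1$ if $1\in I$, and $q_{I,J}$ is constant otherwise. So $\kappa\le\sum_i\max(0,-\mu_i)$, with equality for $I=J=\{i:\mu_i<0\}$. Thus $\frac12{\rm trace}(Y)+\kappa=\frac12\sum_i|\mu_i|$.

(b) Let $q_{I,J}\neq0$, and let $j\ge0$ be maximal such that $I$ contains the last $j$ indices. These rows are supported in the last $j$ columns, where they form a unipotent block. Hence $\deg q_{I,J}\le|I|-j$. By maximality of $j$, we also have $\sum_{i\in I}(i-1)\le\binom{d-1}2+j$. Therefore
\[
\deg q_{I,J}-\sum_{i\in I}\mu_i\le\delta\binom{d-1}2-(1-\delta)j .
\]
For $I=\{1,\dots,d-1\}$ and $J=\{2,\dots,d\}$, the minor contains the term $x_1^{d-1}$, and equality holds with $j=0$. So $\kappa=\delta\binom{d-1}2$. It remains to insert ${\rm trace}(Y)=d-\delta\binom d2$.
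\end{proof}

\begin{remark}
For the original shearlet group, $d=2$ and $Y={\rm diag}(1,\frac12)$, so $\omega$ has order $11/4$. A function with $|\wh\psi|_{5,5}<\infty$ is therefore in $\cB_{v_1}$ iff it has vanishing moments of order $2$. For instance, $\psi=\partial_1^2f$ is an atom for every $f\in C_c^7(\R^2)$. The orders required by the general criteria were $127$ in \cite{FuA} and $19$ in \cite{FRT}.
\end{remark}

\section*{Concluding remarks}

The condition $\int|\wh\psi|\,\omega<\infty$ plays the same role for integrable kernels as the Calder\'on condition $\int|\wh\psi|^2R^{-1/2}<\infty$ does for square-integrable ones. The singularity of $R^{-1/2}$ always has finite order, while that of $\omega$ can have finite order only for tame groups. This is why the two existence questions of \cite{CFO} have different answers.

The moment conditions obtained here are optimal, but we make no such claim for the smoothness assumptions. The number $M$ in Theorems \ref{thm:A} and \ref{thm:C} is not explicit in general. Also, Theorem \ref{thm:B} concerns the classes $\cA_v$ and $\cB_v$. For a group that is not tame, it does not exclude compactly supported frames for an individual coorbit space obtained by other means.

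\end{document}
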